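\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{emp}[thm]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
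\DeclareMathOperator{\cov}{cov}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{Separable Quantum Dynamical Semigroups and\\ their Local Implementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A channel on a composite quantum system is \emph{separable} if it cannot create entanglement, even with local ancillas. Such a channel need not be implementable by local operations and classical communication (LOCC). We ask whether this gap persists for Markovian dynamics in continuous time. The question arises for classical models of gravity, where it has been left open even for two parties with a single coupling.

The answer depends on the noise. If every jump operator is a sum of operators of single parties, then there is no gap. For any number of finite-dimensional parties and any Hamiltonian, the semigroup is separable if and only if it is generated by continuous local measurements with instantaneous local feedback, and a semidefinite program decides this. We solve the program for two parties with correlated Hermitian noise, and reduce it to an operator norm for many parties with dephasing.

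If two parties can jump together, then there is a gap. Pair loss on two qubits becomes separable when enough local dephasing is added, but no amount of one-body noise makes it LOCC. Both results come from a L\'evy--Khintchine formula for all separable generators.

Finally, we show that every separable bosonic Gaussian channel is implemented exactly by one round of LOCC.
\end{abstract}

\section{Introduction}

\noindent\textbf{Separable channels and LOCC.}\
There are two ways to say that an interaction between quantum systems is classical. One is operational: the parties can reproduce it by local operations and classical communication. The other asks only that no entanglement be created, even if every party holds an ancilla. By Cirac, D\"ur, Kraus and Lewenstein \cite{CDKL01}, the second condition means that the channel is \emph{separable}, that is, it has Kraus operators that are tensor products. LOCC channels are separable. Bennett et al.\ \cite{BDF99} discovered that the converse fails, even for limits of LOCC protocols; see also \cite{KKB11,CLMOW14}.

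\head{Continuous time.}
Physical interactions are usually specified by a Lindblad generator \cite{GKS76,Lin76}. The standard way to obtain a generator from LOCC is to measure one system continuously and to let the signal drive local Hamiltonians, as in the feedback theory of Wiseman and Milburn \cite{WM93}. Kafri, Taylor and Milburn \cite{KT13,KTM14} used this to model gravity as a classical channel, and related the resulting noise to the absence of entanglement for coupled oscillators. Di\'osi and Tilloy \cite{DT17} constructed such generators for arbitrary pair potentials. Li, Miki and Chen \cite{LMC26} matched an entanglement threshold for bilinear couplings by feedback protocols, for master equations that split into pieces of rank one.

These results concern particular families. They leave the general question:
\begin{quote}
\emph{Can every quantum dynamical semigroup of separable channels be implemented by LOCC? If so, do measurement and feedback suffice?}
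\end{quote}
This matters because some proposed tests of gravity look for entanglement, while others look for a violation of LOCC \cite{LPP24}. The question is open already for simple models. Wang, Pedernales and Plenio \cite[Appendix B]{WPP26} determine exactly when a noisy coupling of two parties is separable. They implement it by LOCC in a smaller range of parameters, and point out that the range in between is undecided.

We answer the question. Say that a generator has \emph{one-body noise} if each jump operator is a sum of operators of single parties. This covers independent baths, and also common or correlated baths to which the parties couple additively. For this class the answer is yes, with no assumption on the Hamiltonian or on the number of parties (Theorem \ref{main}). Thus the feedback models exhaust all non-entangling dynamics with one-body noise. For one coupling $\lambda$ and correlated dephasing, the common threshold for separability and LOCC is $\lambda^2+\gamma_{12}^2\le\gamma_1\gamma_2$ (Example \ref{single}). For Gaussian dynamics of oscillators the answer to the first question is also yes, even without the Markov property (Theorem \ref{gauss}).

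For general generators the answer is no, already on two qubits (Corollary \ref{loss}). More precisely, a joint jump $A\otimes B$ can always be completed to a separable generator. It can be completed to an LOCC generator if and only if $A$ or $B$ is a multiple of a unitary up to an additive constant (Theorem \ref{jumps}).

The reason behind both answers is the following. A separable generator has a Gaussian part and a jump part, as in Hunt's formula for L\'evy processes on Lie groups \cite{Hun56}. (For a formula of this type for instruments see \cite{BHL93}.) Conservation of probability says that the correlations between the parties produced by the two parts add up to zero. We show that under LOCC each of them vanishes separately (Theorem \ref{loccbal}). For jumps of several parties this is a necessary condition, and we do not claim that it is sufficient.

\head{Contents.}
Section \ref{defs} contains the definitions and recalls feedback generators. Section \ref{LK} proves the L\'evy--Khintchine formula. Section \ref{onebody} treats one-body noise. Section \ref{locc} derives the obstruction to LOCC, and Section \ref{two} applies it to joint jumps. Section \ref{bos}, on Gaussian channels, can be read independently. Section \ref{open} lists some open problems. A compactness lemma is proved in the appendix.

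\head{Conventions.}
Except in Section \ref{bos}, $H=H_1\otimes\dots\otimes H_N$ is finite-dimensional. We write $\tau$ for the normalized trace and $\|K\|_2^2=\tau(K^*K)$. Orthogonality of operators refers to this norm. An operator \emph{at party $k$} is an element of $\cB(H_k)\subset\cB(H)$. We put
\[
\Ad K(\rho)=K\rho K^*,\qquad \cT_G(\rho)=G\rho+\rho G^*,\qquad \cD_L=\Ad L-\tfrac12\cT_{L^*L}.
\]
A \emph{Lindbladian} is a map $\cL=-i[h,\cdot\,]+\sum_j\cD_{L_j}$ with $h=h^*$. These are the generators of the continuous semigroups of channels. The $L_j$ are the \emph{jump operators}.

Splitting every $\cB(H_k)$ into scalars and traceless operators gives an orthogonal decomposition $K=\sum_{S\subset\{1,\dots,N\}}K_S$. Here $K_S$ lies in the tensor product of the traceless operators at the parties in $S$, and $K_\emptyset=\tau(K)\U$. We write
\[
K^{(1)}=\sum_{|S|=1}K_S,\qquad K^{(+)}=\sum_{|S|\ge2}K_S,\qquad K^\circ=K^{(1)}+K^{(+)}.
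\]
We call $K$ \emph{one-body} if $K^{(+)}=0$, and \emph{many-body} if $K=K^{(+)}$. The space of traceless one-body operators is $V$.

Every linear map $\Lambda$ on $\cB(H)$ can be written as $\Lambda(\rho)=\sum_iA_i\rho B_i^*$, and it determines the tensor $\sum_iA_i\otimes\overline{B_i}$. So its \emph{noise form}
\[
q_\Lambda(F)=\sum_i\tau(F^*A_i)\overline{\tau(F^*B_i)}\qquad(\tau(F)=0)
\]
is well defined and linear in $\Lambda$. It is zero for $\Lambda=\cT_G$, and equals $|\tau(F^*K)|^2$ for $\Lambda=\Ad K$. A Lindbladian has \emph{one-body noise} if all $L_j$ are one-body. Equivalently, $q_\cL$ vanishes on the many-body operators.

\section{Separable semigroups, LOCC and feedback}\label{defs}

In this section we fix the three classes of generators to be compared and recall the easy inclusions between them. Nothing in it is new.

A map is \emph{separable} if it is a finite sum of maps $\Ad K$ with product operators $K=K_1\otimes\dots\otimes K_N$. The separable maps form a convex cone with a compact base, hence a closed cone. It is stable under composition.

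A \emph{protocol} is a finite rooted tree with a product operator $K_w=\bigotimes_kK_{w,k}$ at each node $w$, where $K_{w,k}$ maps $H_k$ to some finite-dimensional Hilbert space. The root carries $\U$. At each inner node $w$ one party $k$ acts: the children $w'$ satisfy $K_{w',k}=M_{w'}K_{w,k}$ with $\sum_{w'}M_{w'}^*M_{w'}=\U$, and their other factors are those of $K_w$. At the leaves, $K_{w,k}\in\cB(H_k)$. The channel of the protocol is the sum of $\Ad K_w$ over the leaves. Local ancillas, shared randomness and the discarding of outcomes are included in this description.

A channel is \emph{LOCC} if it is a limit of channels of protocols. This is the closure of LOCC, the widest of the usual notions \cite{CLMOW14}. LOCC channels are separable and stable under composition.

\begin{defi}
A Lindbladian $\cL$ is \emph{separable}, respectively \emph{LOCC}, if $e^{t\cL}$ is so for all $t\ge0$.
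\end{defi}

\begin{lem}\label{tangent}
Let $\cS$ be a closed set of linear maps on $\cB(H)$ that contains $\id$ and is stable under composition. Then $e^{t\cL}\in\cS$ for all $t\ge0$ if and only if there are $\Phi_n\in\cS$ and $t_n\downarrow0$ with $(\Phi_n-\id)/t_n\to\cL$. The maps $\cL$ with this property form a closed convex cone.
\end{lem}

\begin{proof}
For one direction take $\Phi_n=e^{t_n\cL}$. For the other, $t_n^{-1}\log\Phi_n\to\cL$, so $\Phi_n^{\lfloor t/t_n\rfloor}\to e^{t\cL}$. The first description shows that the set of these $\cL$ is closed and stable under positive multiples. The second, applied to $e^{t_n\cL}e^{t_n\cL'}$, shows that it is stable under sums.
\end{proof}

\begin{rem}\label{linear}
If $\cL$ is not LOCC, then by the lemma there is $c>0$ such that $e^{t\cL}$ has distance at least $ct$ from the LOCC channels for all sufficiently small $t$.
\end{rem}

Let $X$ be a traceless Hermitian operator at a single party, and let $Y\in V$ be Hermitian. The feedback master equation of \cite{WM93} has the generator
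\begin{equation}\label{fb}
\cF_{X,Y}=\cD_{X+iY}+\tfrac i2[XY+YX,\cdot\,]=\Ad(X+iY)+\cT_{iYX-\frac12X^2-\frac12Y^2}.
\end{equation}

\begin{defi}
A \emph{feedback generator} is a finite sum $-i[h_0,\cdot\,]+\sum_j\cF_{X_j,Y_j}$ with $h_0$ one-body and Hermitian.
\end{defi}

\begin{prop}\label{fblocc}
Feedback generators are LOCC.
\end{prop}

\begin{proof}
The unitaries $e^{-ith_0}$ are products. By Lemma \ref{tangent} it remains to treat one $\cF_{X,Y}$. The party holding $X$ applies the instrument with the two Kraus operators $(\cos sX\pm\sin sX)/\sqrt2$ and announces the sign. Then party $k$ applies $e^{\pm isY_{\{k\}}}$. The resulting Kraus operators $K_\pm$ satisfy
\[
\sqrt2K_\pm=e^{\pm isY}(\cos sX\pm\sin sX)=\U\pm s(X+iY)+s^2\bigl(iYX-\tfrac12X^2-\tfrac12Y^2\bigr)+O(s^3).
\]
Hence $\Ad K_++\Ad K_-=\id+s^2\cF_{X,Y}+O(s^3)$, and Lemma \ref{tangent} applies.
\end{proof}

\section{The L\'evy--Khintchine formula}\label{LK}

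In this section we describe all separable Lindbladians. Then we isolate the condition under which the Gaussian part is a feedback generator.

Let $\cX$ be the compact set of product operators $K$ with $\|K\|_2=1$ and $\tau(K)\ge0$. Every nonzero product operator is a multiple of an element of $\cX$. Put $d(K)=\|K^\circ\|_2$. Then $\tau(K)^2=1-d(K)^2$, and $d$ vanishes on $\cX$ only at $\U$. A \emph{L\'evy measure} is a Borel measure $\nu$ on $\cX\setminus\{\U\}$ with $\int d^2\,d\nu<\infty$. For $L\in V$ and $K\in\cX$ define
\[
\pi(L)=\sum_{k<l}L_{\{k\}}L_{\{l\}},\qquad \cG_L=\Ad L+\cT_{\pi(L)},\qquad \cJ_K=\Ad K^\circ+\cT_{\tau(K)K^{(+)}}.
\]
The map $L\mapsto\cG_L$ is quadratic over $\R$. Expanding $K=\tau(K)\U+K^\circ$ gives
\begin{equation}\label{comp}
\Ad K=\cJ_K+\cT_{G(K)},\qquad G(K)=\tfrac12\tau(K)^2\U+\tau(K)K^{(1)},
\end{equation}
and $G(K)$ is one-body.

\begin{lem}\label{small}
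For $K\in\cX$ we have $K=\U+K^{(1)}+O(d(K)^2)$ and $\cJ_K=\cG_{K^{(1)}}+O(d(K)^3)$.
\end{lem}

\begin{proof}
By compactness it suffices to consider $d=d(K)\le\frac12$. Write $K=\bigotimes_k(c_k\U+a_k)$ with traceless $a_k$. Then $K_S=\prod_{k\in S}a_k\prod_{k\notin S}c_k$, and therefore
\[
\tau(K)K_{S\cup S'}=K_SK_{S'}\qquad(S\cap S'=\emptyset).
\]
We have $K_S=O(d)$ for $S\ne\emptyset$. The identity improves this to $O(d^2)$ for $|S|\ge2$, and then to $O(d^3)$ for $|S|\ge3$. For $|S|=|S'|=1$ it now gives $\tau(K)K^{(+)}=\pi(K^{(1)})+O(d^3)$. Both claims follow.
\end{proof}

For $L\in V$ let $K_\varepsilon\in\cX$ be the normalization of $\prod_k(\U+\varepsilon L_{\{k\}})$. Then $d(K_\varepsilon)=O(\varepsilon)$ and $K_\varepsilon^{(1)}=\varepsilon L+O(\varepsilon^3)$, so
\begin{equation}\label{Glim}
\cG_L=\lim_{\varepsilon\to0}\varepsilon^{-2}\cJ_{K_\varepsilon}.
\end{equation}

The next lemma is the usual compactness step behind L\'evy--Khintchine formulae. Its proof is in the appendix.

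\begin{lem}\label{compact}
Let $\nu_n$ be finite measures on $\cX$ with $\sup_n\int d^2\,d\nu_n<\infty$. Then there are a L\'evy measure $\nu$, elements $L_1,\dots,L_r\in V$, and a subsequence along which
\[
\int f\,d\nu_n\longrightarrow\sum_jQ(L_j)+\int f\,d\nu
\]
whenever $f\colon\cX\to\R$ is continuous, $Q$ is a quadratic form on the real vector space $V$, and $f(K)=Q(K^{(1)})+O(d(K)^3)$.
\end{lem}

\begin{thm}\label{LKthm}
A Lindbladian $\cL$ is separable if and only if
\begin{equation}\label{triple}
\cL=\cT_G+\sum_{j=1}^r\cG_{L_j}+\int\cJ_K\,\nu(dK)
\end{equation}
for a one-body operator $G$, elements $L_j\in V$ and a L\'evy measure $\nu$.
\end{thm}

\begin{defi}
We call $(G,(L_j),\nu)$ a \emph{triple} for $\cL$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{LKthm}]
By Lemma \ref{tangent}, the generators of semigroups of separable maps, trace preserving or not, form a closed convex cone. It contains $\cT_G$ for every one-body $G$, because $e^{t\cT_G}=\Ad e^{tG}$ and $e^{tG}$ is a product. It contains $\Ad K$ for $K\in\cX$, by the exponential series. By \eqref{comp} it contains $\cJ_K$, and by \eqref{Glim} it contains $\cG_L$. The integral in \eqref{triple} converges by Lemma \ref{small}. So the cone contains \eqref{triple}.

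Conversely, let $\Phi_n$ be separable with $(\Phi_n-\id)/t_n\to\cL$. Choose any finite measures $\mu_n$ on $\cX$ with $\Phi_n=\int\Ad K\,\mu_n(dK)$, and put $\nu_n=\mu_n/t_n$. By \eqref{comp} and $\id=\cT_{\U/2}$,
\begin{equation}\label{approx}
\frac{\Phi_n-\id}{t_n}=\cT_{G_n}+\int\cJ_K\,\nu_n(dK)
\end{equation}
with one-body $G_n$. Sum the noise forms of both sides over an orthonormal basis of the traceless operators. The right side gives $\int d^2\,d\nu_n$, and the left side converges. So Lemma \ref{compact} applies, and by Lemma \ref{small} we may use it for each real coordinate of $K\mapsto\cJ_K$. Along a subsequence, the integrals in \eqref{approx} converge to $\sum_j\cG_{L_j}+\int\cJ_K\,d\nu$. Then $\cT_{G_n}$ converges too. The maps $\cT_G$ with one-body $G$ form a finite-dimensional real vector space, so the limit is one of them.
\end{proof}

So far we have not used that $\cL$ conserves the trace. By a \emph{test pair} we mean two traceless Hermitian operators $F,F'$ at two different parties. Put
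\[
u_F(K)=\tau(FK^*K),\qquad x_F(L)=\tau\bigl(F(L+L^*)\bigr).
\]
For $K\in\cX$ the functional $\tau(\,\cdot\,K^*K)$ is a product state. Together with Lemma \ref{small}, this gives
\begin{equation}\label{uu}
\tau(FF'K^*K)=u_F(K)u_{F'}(K),\qquad u_F(K)=x_F(K^{(1)})+O(d(K)^2).
\end{equation}

\begin{prop}\label{balance}
For every triple of a separable Lindbladian and every test pair,
\begin{equation}\label{bal}
\sum_jx_F(L_j)x_{F'}(L_j)+\int u_Fu_{F'}\,d\nu=0.
\end{equation}
\end{prop}

\begin{proof}
Apply the linear functional $\omega(\Lambda)=\tau(\Lambda(FF'))$ to \eqref{triple}. We have $\omega(\cL)=0$ because $\tau\circ\cL=0$. Also $\omega(\cT_G)=\tau((G+G^*)FF')=0$ for one-body $G$. So $\omega(\cJ_K)=\omega(\Ad K)=u_F(K)u_{F'}(K)$. Finally, \eqref{Glim} and \eqref{uu} give $\omega(\cG_L)=x_F(L)x_{F'}(L)$.
\end{proof}

\begin{defi}
A triple is \emph{balanced} if, for every test pair, each of the two terms in \eqref{bal} is zero.
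\end{defi}

If $L=X+iY$ with $X,Y$ as in \eqref{fb} and $X$ at party $m$, then
\[
\pi(L)=i\sum_{k\ne m}Y_{\{k\}}X-\sum_{k<l}Y_{\{k\}}Y_{\{l\}}=\bigl(iYX-\tfrac12X^2-\tfrac12Y^2\bigr)^{(+)}.
\]
Therefore
\begin{equation}\label{GF}
\cG_{X+iY}=\cF_{X,Y}+\cT_G\quad\text{for some one-body }G.
\end{equation}

\begin{prop}\label{split}
If $\cL$ has a balanced triple $(G,(L_j),\nu)$, then
\[
\cL=\cF+\cT_{G'}+\int\cJ_K\,\nu(dK)
\]
with a feedback generator $\cF$ and a one-body operator $G'$.
\end{prop}

\begin{proof}
Let $U_k\subset\R^r$ be the space of all vectors $(x_F(L_j))_{j\le r}$ with $F$ traceless and Hermitian at party $k$. By assumption $U_1,\dots,U_N$ are pairwise orthogonal. Choose an orthonormal basis $e_1,\dots,e_r$ of $\R^r$ that contains a basis of each $U_k$, and put $L_i'=\sum_je_{ij}L_j$. As $L\mapsto\cG_L$ is quadratic over $\R$ and $(e_{ij})$ is an orthogonal matrix, $\sum_i\cG_{L'_i}=\sum_j\cG_{L_j}$.

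Each $e_i$ is orthogonal to all $U_k$ with at most one exception. So $x_F(L_i')=0$ unless $F$ is at the exceptional party. This says that the Hermitian part of $L_i'$ sits at a single party. Now apply \eqref{GF} to each $L'_i$.
\end{proof}

\section{Generators with one-body noise}\label{onebody}

In this section we show that the three classes coincide when the noise is one-body, and we make the condition explicit.

Choose a basis $(F_\alpha)$ of $V$ that consists of Hermitian operators, each at a single party. Write $\alpha\not\sim\beta$ if $F_\alpha$ and $F_\beta$ are at different parties. Scalar parts of jump operators can be absorbed into the Hamiltonian. So a Lindbladian with one-body noise has the form
\begin{equation}\label{GKS}
\cL(\rho)=-i[h,\rho]+\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\Bigl(F_\alpha\rho F_\beta-\tfrac12F_\beta F_\alpha\rho-\tfrac12\rho F_\beta F_\alpha\Bigr),\qquad\Gamma\ge0.
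\end{equation}
For $\alpha\not\sim\beta$ let $J_{\alpha\beta}=J_{\beta\alpha}\in\R$ be the coefficient of $F_\alpha F_\beta$ in $h$. Thus $\sum_{|S|=2}h_S=\sum J_{\alpha\beta}F_\alpha F_\beta$, where each unordered pair is counted once. A bar denotes entrywise complex conjugation.

\begin{thm}\label{main}
For a Lindbladian \eqref{GKS} the following are equivalent.
\begin{enumerate}
\item $\cL$ is separable.
\item $\cL$ is LOCC.
\item $\cL$ is a feedback generator.
\item $h_S=0$ for $|S|\ge3$, and there is a complex symmetric matrix $P$ with
\begin{equation}\label{sdp}
P_{\alpha\beta}=-\operatorname{Re}\Gamma_{\alpha\beta}-iJ_{\alpha\beta}\quad(\alpha\not\sim\beta),\qquad
\begin{pmatrix}\Gamma&P\\ \overline P&\overline\Gamma\end{pmatrix}\ge0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{fblocc} gives $3\Rightarrow2$, and $2\Rightarrow1$ is clear.

$1\Rightarrow3$. Take a triple for $\cL$. For many-body $F$, formula \eqref{triple} gives
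\begin{equation}\label{qplus}
q_\cL(F)=\int|\tau(F^*K)|^2\,\nu(dK).
\end{equation}
The left side is zero, so $K^{(+)}=0$ for $\nu$-almost all $K$. If $S$ is the set of parties at which a nonzero product operator $K$ is not scalar, then $K_S\ne0$. Hence almost every $K$ is an operator at a single party. For such $K$ one of $u_F(K)$, $u_{F'}(K)$ vanishes, whatever the test pair. By Proposition \ref{balance} the triple is balanced, and Proposition \ref{split} applies.

For these $K$ we also have $\cJ_K=\Ad K^\circ$. Split the integral according to the party, and diagonalize the second moments of $K^\circ$ at each party. This writes $\int\cJ_K\,d\nu$ as a finite sum of maps $\Ad L=\cG_L$, each with $L$ traceless and at a single party. By \eqref{GF} we arrive at $\cL=\cF+\cT_G$ with a feedback generator $\cF$ and a one-body $G$. Since $\tau\circ\cL=\tau\circ\cF=0$, we get $G+G^*=0$. So $\cT_G=-i[h_0,\cdot\,]$ with $h_0=iG$.

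For the last condition we use two observations. First, a Hermitian $\Gamma$ and a symmetric $P$ make the block matrix in \eqref{sdp} positive if and only if
\begin{equation}\label{gram}
\Gamma=\sum_jz_jz_j^*,\qquad P=\sum_jz_jz_j^{T}
\end{equation}
for finitely many complex vectors $z_j$. Indeed, let $U$ be the invertible matrix sending $(x,y)$ to $(x+iy,x-iy)$. Then $C\mapsto UCU^*$ maps the real symmetric matrices bijectively onto the block matrices of this shape, and it preserves positivity in both directions. Write a positive $C$ as a sum of real matrices of rank one.

Second, let $L_j=\sum_\alpha z_{j\alpha}F_\alpha$. Write \eqref{GKS} as $\rho\mapsto\sum\Gamma_{\alpha\beta}F_\alpha\rho F_\beta+\cT_M(\rho)$ with $M=-ih-\frac12\sum\Gamma_{\alpha\beta}F_\beta F_\alpha$. Compare noise forms, and note that $\cT_G=0$ only for scalar $G$. It follows that
\begin{equation}\label{pure}
\cL=\cT_G+\sum_j\cG_{L_j}\quad\text{for some one-body }G
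\end{equation}
holds if and only if $\Gamma=\sum_jz_jz_j^*$ and $M^{(+)}=\sum_j\pi(L_j)$. For $|S|\ge3$ we have $M_S=-ih_S$. For $\alpha\not\sim\beta$ the coefficient of $F_\alpha F_\beta$ in $M$ is $-\operatorname{Re}\Gamma_{\alpha\beta}-iJ_{\alpha\beta}$, and in $\sum_j\pi(L_j)$ it is $\sum_jz_{j\alpha}z_{j\beta}$. So condition 4 is equivalent to the existence of a representation \eqref{pure}. Now $3\Rightarrow4$ follows from \eqref{GF}, and $4\Rightarrow1$ from Theorem \ref{LKthm}.
\end{proof}

\begin{rem}
The unknowns in \eqref{sdp} are the $N$ diagonal blocks of $P$. The matrix has size $2\sum_k((\dim H_k)^2-1)$, which is linear in the number of parties of given dimension. A solution yields the protocol: factor it as in \eqref{gram} and rotate as in Proposition \ref{split}.
\end{rem}

The matrix $\Gamma$ is real exactly when the jump operators can be chosen Hermitian. For two parties the program can then be solved in closed form.

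\begin{cor}\label{real}
Let $N=2$ and let $\Gamma=\left(\begin{smallmatrix}\Gamma_1&C\\C^T&\Gamma_2\end{smallmatrix}\right)$ be real. Regard $J$ as a matrix with rows at the first party and columns at the second. Then the conditions of Theorem \ref{main} hold if and only if
\begin{equation}\label{ppt}
\begin{pmatrix}\Gamma_1&C+iJ\\(C+iJ)^*&\Gamma_2\end{pmatrix}\ge0.
\end{equation}
\end{cor}

\begin{proof}
Up to the sign of the off-diagonal blocks, \eqref{ppt} is a principal submatrix of the matrix in \eqref{sdp}. Conversely, \eqref{ppt} gives $C+iJ=\Gamma_1^{1/2}W\Gamma_2^{1/2}$ with a contraction $W$. Define block rows
\[
a=\tfrac i{\sqrt2}\,\Gamma_1^{1/2}\begin{pmatrix}\U&W\end{pmatrix},\qquad
b=\tfrac i{\sqrt2}\,\Gamma_2^{1/2}\begin{pmatrix}W^T&\U\end{pmatrix}.
\]
The square roots are real and symmetric. Hence
\[
ab^T=-(C+iJ),\qquad ab^*=C,\qquad aa^*\le\Gamma_1,\qquad bb^*\le\Gamma_2.
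\]
Take as vectors $z_j$ the columns of $\binom ab$, together with vectors supported at one party that make up for $\Gamma_1-aa^*$ and $\Gamma_2-bb^*$. Then \eqref{gram} solves \eqref{sdp}.
\end{proof}

Up to signs, \eqref{ppt} is the noise matrix of the partially transposed generator, which Benatti, Floreanini and Piani \cite{BFP03} used to study the creation of entanglement between two qubits. So for Hermitian noise the partial transpose test already guarantees an LOCC protocol, in every finite dimension.

\begin{ex}\label{single}
Let $O_1,O_2$ be nonzero traceless Hermitian operators at the two parties, let $h^{(+)}=\lambda O_1O_2$, and let the dissipative part be $-\frac12\sum_{k,l}\gamma_{kl}[O_k,[O_l,\cdot\,]]$ with a real positive matrix $(\gamma_{kl})$. Put $\gamma_k=\gamma_{kk}$. By Corollary \ref{real}, separability and LOCC are both equivalent to
\[
\lambda^2+\gamma_{12}^2\le\gamma_1\gamma_2.
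\]
If the coupling and the correlated noise are produced separately, each with its own share of $\gamma_1$ and $\gamma_2$, one reaches only $|\lambda|+|\gamma_{12}|\le\sqrt{\gamma_1\gamma_2}$. The full range is reached by letting the measuring party apply feedback to its own system as well.
\end{ex}

\begin{cor}\label{ising}
Let $O_k$ be a nonzero traceless Hermitian operator at party $k$, and let $J$ be a real symmetric $N\times N$ matrix with zero diagonal. Suppose $h^{(+)}=\sum_{k<l}J_{kl}O_kO_l$ and $\cL=-i[h,\cdot\,]+\gamma\sum_k\cD_{O_k}$. Then the conditions of Theorem \ref{main} hold if and only if
\[
\gamma\ge\min\bigl\{\|J+\Delta\|:\Delta\text{ real diagonal}\bigr\},
\]
where $\|\cdot\|$ is the operator norm.
\end{cor}

\begin{proof}
Include the $O_k$ in the basis. Positivity in \eqref{sdp} forces $P$ to vanish outside their rows and columns, and then it says $\|P\|\le\gamma$. The constraint says that $P+iJ$ is diagonal. The entrywise imaginary part of $P$ has the form $-(J+\Delta)$ and has norm at most $\|P\|$. Conversely, take $P=-i(J+\Delta)$.
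\end{proof}

For instance, let $\sqrt N J$ be the off-diagonal part of a symmetric Hadamard matrix. Then $\gamma=1$ suffices, although $\sum_l|J_{kl}|$ is of order $\sqrt N$ at every site.

\section{LOCC generators are balanced}\label{locc}

In this section we prove the obstruction to LOCC. We use the familiar fact that a protocol moves a product operator one factor at a time (see \cite{KKB11}), which produces a bi-martingale in the sense of Aumann and Hart \cite{AH86}. The test function below is the classical one showing that pure second derivatives do not control the mixed derivative in the supremum norm; compare de Leeuw and Mirkil \cite{dLM64}.

\begin{thm}\label{loccbal}
Every LOCC Lindbladian has a balanced triple.
\end{thm}

To a protocol we attach the probability measure $\mu$ on $\cX$ that gives mass $\tau(K_w^*K_w)$ to a normalization of $K_w$, for every leaf $w$ with $K_w\ne0$. The channel of the protocol is $\int\Ad K\,\mu(dK)$.

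\begin{lem}\label{bimart}
Let $\mu$ be the measure of a protocol and let $F,F'$ be a test pair. If $\varphi\in C^2(\R^2)$ satisfies $\varphi(0,0)=0$ and $|\partial_1^2\varphi|,|\partial_2^2\varphi|\le\delta$, then
\[
\Bigl|\int\varphi(u_F,u_{F'})\,d\mu\Bigr|\le\frac\delta2\int(u_F^2+u_{F'}^2)\,d\mu.
\]
\end{lem}

\begin{proof}
Put $p(w)=\tau(K_w^*K_w)$. The operators $K_{w'}^*K_{w'}$ of the children of $w$ add up to $K_w^*K_w$. So we may walk down from the root, moving from $w$ to $w'$ with probability $p(w')/p(w)$ and stopping at a leaf. For the same reason
\[
u(w)=\tau(FK_w^*K_w)/p(w),\qquad v(w)=\tau(F'K_w^*K_w)/p(w)
\]
are martingales along the walk. They start at $0$, and their terminal law is that of $(u_F,u_{F'})$ under $\mu$.

The value $u(w)$ depends only on the factor of $K_w$ at the party of $F$, and similarly for $v(w)$. Hence at each step at most one of them changes. By Taylor's formula in that variable, the conditional expectation of the increment of $\varphi(u,v)$ is bounded in modulus by $\delta/2$ times that of the increment of $u^2+v^2$. Sum over the steps.
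\end{proof}

\begin{proof}[Proof of Theorem \ref{loccbal}]
Choose $t_n\downarrow0$ and protocols whose channels $\Phi_n$ satisfy $\|\Phi_n-e^{t_n\cL}\|\le t_n^2$. Let $\mu_n$ be their measures. Carry out the proof of Theorem \ref{LKthm} with these $\mu_n$. We obtain a triple $(G,(L_j),\nu)$ such that $\nu_n=\mu_n/t_n$ satisfies the hypothesis of Lemma \ref{compact} and, along a subsequence, its conclusion.

Fix a smooth $\chi\colon\R\to[0,1]$ that is $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $R\ge1$ put
\[
\varphi_R(u,v)=uv\,\theta_R(u,v),\qquad\theta_R(u,v)=\chi\bigl(R^{-1}\log(u^2+v^2)\bigr).
\]
Thus $\varphi_R=uv$ near the origin, $|\varphi_R|\le|uv|$, and $\varphi_R\to0$ pointwise as $R\to\infty$. With $s^2=u^2+v^2$, the first derivatives of $\theta_R$ are $O(R^{-1}s^{-1})$ and the second derivatives are $O(R^{-1}s^{-2})$. Consequently
\[
\partial_u^2\varphi_R=2v\,\partial_u\theta_R+uv\,\partial_u^2\theta_R=O(1/R)
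\]
uniformly on $\R^2$, and likewise for $\partial_v^2\varphi_R$.

Let $F,F'$ be a test pair and put $f_R=\varphi_R(u_F,u_{F'})$. By \eqref{uu}, $u_F^2+u_{F'}^2=O(d^2)$. So Lemma \ref{bimart} gives $|\int f_R\,d\nu_n|\le c/R$ with $c$ independent of $n$ and $R$. For fixed $R$, \eqref{uu} also gives $f_R(K)=x_F(K^{(1)})x_{F'}(K^{(1)})+O(d(K)^3)$. By Lemma \ref{compact},
\[
\Bigl|\sum_jx_F(L_j)x_{F'}(L_j)+\int f_R\,d\nu\Bigr|\le\frac cR.
\]
Let $R\to\infty$. The integral tends to $0$ by dominated convergence, since $|f_R|\le|u_Fu_{F'}|=O(d^2)$. So the first term in \eqref{bal} vanishes, and with it the second.
\end{proof}

\section{Joint jumps of two parties}\label{two}

In this section we show that the hypothesis of Theorem \ref{main} cannot be dropped, and we determine which single joint jumps are compatible with LOCC.

Let $N=2$, and let $A\in\cB(H_1)$ and $B\in\cB(H_2)$ be nonzero and traceless. We say that a Lindbladian \emph{has joint noise $A\otimes B$} if the many-body parts of its jump operators are multiples of $A\otimes B$, not all zero. The Hamiltonian and the one-body parts of the jump operators are arbitrary.

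\begin{thm}\label{jumps}
\begin{enumerate}
\item The Lindbladian $\cD_{A\otimes B}+\frac12\cD_{A^*A\otimes\U}+\frac12\cD_{\U\otimes B^*B}$, which has joint noise $A\otimes B$, is separable.
\item There is an LOCC Lindbladian with joint noise $A\otimes B$ if and only if, for some $\alpha\in\C$, one of $A+\alpha\U$ and $B+\alpha\U$ is a multiple of a unitary.
\end{enumerate}
\end{thm}

\begin{proof}
1. Put $a=(A^*A\otimes\U)^\circ$ and $b=(\U\otimes B^*B)^\circ$. Adding a real scalar to a Hermitian $L$ does not change $\cD_L$, so the Lindbladian is $\cD_{A\otimes B}+\frac12\cD_a+\frac12\cD_b$. For $L_1=(a-b)/2$ and $L_2=i(a+b)/2$ we have
\[
\Ad L_1+\Ad L_2=\tfrac12(\Ad a+\Ad b),\qquad\pi(L_1)+\pi(L_2)=-\tfrac12ab=-\tfrac12(A^*A\otimes B^*B)^{(+)}.
\]
Hence the Lindbladian equals $\Ad(A\otimes B)+\cG_{L_1}+\cG_{L_2}+\cT_G$ with $G$ one-body. By \eqref{comp} this is of the form \eqref{triple}.

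2. Suppose, say, that $B+\alpha\U$ is a multiple of the unitary $U$. Then $\cD_{A\otimes U}$ has joint noise $A\otimes B$. For small $t$, let the first party apply the instrument with Kraus operators $\sqrt tA$ and $(\U-tA^*A)^{1/2}$. On the first outcome, let the second party apply $U$. The channel is $\id+t\cD_{A\otimes U}+O(t^2)$. So $\cD_{A\otimes U}$ is LOCC by Lemma \ref{tangent}.

Now suppose that no $A+\alpha\U$ and no $B+\alpha\U$ is a multiple of a unitary. Then $A^*A$ is not in the span of $\U,A,A^*$. Otherwise, taking Hermitian parts, we could write $A^*A=c\U-\overline\alpha A-\alpha A^*$, and $(A+\alpha\U)^*(A+\alpha\U)$ would be scalar. That span is closed under adjoints. So a real multiple of the component of $A^*A$ orthogonal to it is a Hermitian $F\in\cB(H_1)$ with
\[
\tau(F)=\tau(FA)=\tau(FA^*)=0,\qquad\tau(FA^*A)=1.
\]
Choose $F'\in\cB(H_2)$ in the same way for $B$.

Let $\cL$ be separable with joint noise $A\otimes B$, and take any triple for it. Formula \eqref{qplus} holds for every triple. It shows that $K^{(+)}=c(K)A\otimes B$ for $\nu$-almost all $K$, with $\int|c|^2\,d\nu>0$. If $c(K)=0$, then one factor of $K$ is scalar and $u_F(K)u_{F'}(K)=0$. If $c(K)\ne0$, then the traceless parts of the two factors are multiples of $A$ and $B$. So $K=c(K)(A+\alpha\U)\otimes(B+\beta\U)$ for some $\alpha,\beta\in\C$, and \eqref{uu} gives $u_F(K)u_{F'}(K)=|c(K)|^2$. Altogether,
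\[
\int u_Fu_{F'}\,d\nu=\int|c|^2\,d\nu>0.
\]
No triple for $\cL$ is balanced. By Theorem \ref{loccbal}, $\cL$ is not LOCC.
\end{proof}

\begin{cor}\label{loss}
On two qubits let $\sigma=|0\rangle\langle1|$ and $n=\sigma^*\sigma$. Pair loss with dephasing,
\[
\cL_\gamma=\cD_{\sigma\otimes\sigma}+\gamma\,(\cD_{n\otimes\U}+\cD_{\U\otimes n}),
\]
is separable for $\gamma\ge\frac12$. But $\cD_{\sigma\otimes\sigma}+\cL'$ is not LOCC for any Lindbladian $\cL'$ with one-body noise. In particular, for each $\gamma\ge\frac12$ there is $c>0$ such that the separable channel $e^{t\cL_\gamma}$ has distance at least $ct$ from LOCC for all small $t$.
\end{cor}

\begin{proof}
No operator $\sigma+\alpha\U$ is normal. Apply Theorem \ref{jumps} and Remark \ref{linear}. Additional local dephasing preserves separability by Lemma \ref{tangent}.
\end{proof}

The same argument applies to incoherent hopping $\sigma\otimes\sigma^*$.

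\section{Gaussian channels}\label{bos}

In Section \ref{onebody}, conservation of probability forced the Gaussian signals read by different parties to be uncorrelated. In this section we use the same mechanism at finite time, for oscillators.

Let $H_k=L^2(\R^{m_k})$. We write $W(\xi)$ for the Weyl operator that displaces the canonical observables by $\xi$. A real symmetric matrix is \emph{admissible} if it is the covariance matrix of a Gaussian state. A random displacement with a centered Gaussian law maps Gaussian states to Gaussian states and adds its covariance to theirs. We need the following result of Werner and Wolf \cite{WW01}; for several parties see \cite{HE06}. \emph{A Gaussian state $\varrho$ of $N$ parties is fully separable if and only if $\cov\varrho\ge\gamma_1\oplus\dots\oplus\gamma_N$ for some admissible $\gamma_k$.}

Let $\Phi$ be a Gaussian channel on $\bigotimes_kH_k$. Let $R_k$ be a copy of $H_k$, held by party $k$. Let $\psi_k\in H_k\otimes R_k$ be a product of two-mode squeezed vacua with nonzero squeezing. Its marginals are faithful, and we call the one on $R_k$ $\vartheta_k$. With $\psi=\bigotimes_k\psi_k$, the state
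\[
\varrho=(\Phi\otimes\id)(|\psi\rangle\langle\psi|)
\]
is Gaussian. It determines $\Phi$ among all channels, because no Schmidt coefficient of $\psi$ vanishes. The description of Gaussian operations by such states is due to Giedke and Cirac \cite{GC02}. The point of the next theorem is that the implementation is deterministic and works for every input.

\begin{thm}\label{gauss}
The state $\varrho$ is fully separable if and only if $\Phi$ can be implemented as follows. Every party applies a local instrument with an outcome in $\R^{2m_k}$ and announces the outcome. Then every party applies a displacement that depends on the outcomes and on shared randomness. In particular, a Gaussian channel that cannot create entanglement in the presence of local ancillas is LOCC with one round.
\end{thm}

\begin{proof}
Such a protocol maps the product vector $\psi$ to a fully separable state. Conversely, let $\cov\varrho\ge\bigoplus_k\gamma_k$. Let $\varrho_k$ be the Gaussian state on $H_k\otimes R_k$ with covariance $\gamma_k$ and with the same mean as the corresponding marginal of $\varrho$. Let $(\xi,\eta)$ be a centered Gaussian random vector with covariance $\cov\varrho-\bigoplus_k\gamma_k$. Here $\xi=(\xi_k)$ refers to the $H_k$ and $\eta=(\eta_k)$ to the $R_k$. Then
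\begin{equation}\label{mix}
\varrho=\E\Bigl[\Ad\bigl(W(\xi)\otimes W(\eta)\bigr)\Bigl(\bigotimes_k\varrho_k\Bigr)\Bigr].
\end{equation}
As $\Phi$ preserves the trace, the marginal of $\varrho$ on $\bigotimes_kR_k$ is $\bigotimes_k\vartheta_k$. So the blocks of $\cov\varrho$ between different $R_k$ vanish. Hence the $\eta_k$ are uncorrelated, and being jointly Gaussian they are independent. Let $p_k$ be the law of $\eta_k$. By Gaussian regression, $\xi=M\eta+\zeta$ with a real matrix $M$ and a Gaussian vector $\zeta$ independent of $\eta$.

Purify $\varrho_k$ by a vector $\phi_k\in E_k\otimes H_k\otimes R_k$. The function $\eta_k\mapsto(\U\otimes\U\otimes W(\eta_k))\phi_k$ is a unit vector
\[
\Omega_k\in L^2(p_k)\otimes E_k\otimes H_k\otimes R_k.
\]
By \eqref{mix} its marginal on $R_k$ is $\vartheta_k$. By uniqueness of purification there is an isometry $V_k\colon H_k\to L^2(p_k)\otimes E_k\otimes H_k$ with $\Omega_k=(V_k\otimes\U)\psi_k$.

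Now let party $k$ apply $V_k$, measure the coordinate $\eta_k$ on $L^2(p_k)$, and discard all but $H_k$. The parties sample $\zeta$ in common and apply the product of local displacements $W(M\eta+\zeta)$. On the input $\psi$ the outcomes have the law $\bigotimes_kp_k$, which is the law of $\eta$. Given the outcomes, the state before the displacement is $\Ad(\U\otimes W(\eta))(\bigotimes_k\varrho_k)$. So the output is \eqref{mix}, and the channel of the protocol is $\Phi$.
\end{proof}

The theorem applies at each time to a semigroup with a quadratic Hamiltonian and linear jump operators. This includes bilinearly coupled oscillators with correlated position noise.

\section{Open problems and outlook}\label{open}

\begin{emp}\textbf{Which jump parts are LOCC?}
By Theorem \ref{loccbal} and Proposition \ref{split}, an LOCC Lindbladian is the sum of a feedback generator and a separable Lindbladian without Gaussian part. We have not shown that the second summand can be chosen LOCC. If it can, the description of all LOCC generators reduces to the case of pure jumps.
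\end{emp}

\begin{emp}\textbf{Unbounded one-body noise?}
Theorem \ref{main} is finite-dimensional and Theorem \ref{gauss} is Gaussian. A common extension would cover particles with an arbitrary pair potential and a continuum of noise channels. The compactness of $\cX$ is then lost.
\end{emp}

\begin{emp}\textbf{The cost of pair loss.}
The semigroup of Corollary \ref{loss} creates no entanglement, and yet it cannot be implemented without quantum resources shared by the parties. How much entanglement per unit time is needed, and how does this amount behave as $\gamma\to\infty$?
\end{emp}

\section*{Appendix: Proof of Lemma \ref{compact}}

Let $\xi(K)\in\R^p$ be the coordinate vector of $K^{(1)}$ in an orthonormal basis of the real vector space $V$. Then $|\xi|\le d$. Pass to a subsequence along which the finite measures $d^2\nu_n$ converge weakly to a measure $m$ on $\cX$, and the matrices $\int\xi\xi^T\,d\nu_n$ converge to a matrix $C$. Let $\nu$ be the restriction of $d^{-2}m$ to $\cX\setminus\{\U\}$. This is a L\'evy measure.

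If $g\colon\cX\to[0,1]$ is continuous and vanishes near $\U$, then
\[
\int g\,\xi\xi^T\,d\nu=\lim_n\int g\,\xi\xi^T\,d\nu_n\le C.
\]
Let $g$ increase to the indicator of $\cX\setminus\{\U\}$. We find that $C-\int\xi\xi^T\,d\nu$ is positive, so it equals $\sum_j\ell_j\ell_j^T$ for finitely many $\ell_j\in\R^p$. Let $L_j\in V$ have the coordinates $\ell_j$. This proves the lemma for the functions $f_Q(K)=Q(K^{(1)})$.

For a general $f$, the quotient $(f-f_Q)/d^2$ extends continuously to $\cX$ with value $0$ at $\U$. Weak convergence of $d^2\nu_n$ therefore gives $\int(f-f_Q)\,d\nu_n\to\int(f-f_Q)\,d\nu$. Adding the two limits finishes the proof.\qed

\end{document}
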